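\documentclass[reqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1.} }}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of Nikiforov's theorem on graphs with few induced copies of a given graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nikiforov's theorem that a graph with few induced
copies of a fixed graph splits into boundedly many equal parts, each almost
empty or almost complete.

In detail, given $\varepsilon>0$ and $r\geq2$, we find $\xi>0$ and $L$ with the
following property. Let $H$ have order $r$, and let $G$ have large order $n$
and fewer than $\xi n^{r}$ induced copies of $H$. Then, for some $q<L$, the
graph $G$ has $q$ disjoint vertex sets of size $\lfloor n/q\rfloor$, each of
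edge density less than $\varepsilon$ or greater than $1-\varepsilon$. For
$H=K_{r}$ all these densities are less than $\varepsilon$.

The proof rests on a single lemma, which needs only induction and averaging.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, and we keep the notation of
\cite{Nik06}. So $k_{H}(G)$ counts the vertex sets of $G$ that induce a copy of
$H$, and $e(U)$ counts the edges inside a vertex set $U$. The \emph{density} of
a set $U$ of at least two vertices is $e(U)/\binom{|U|}{2}$. In an
\emph{equitable} partition $V(G)=\cup_{i=0}^{q}V_{i}$ the \emph{clusters}
$V_{1},\dots,V_{q}$ have size $\lfloor|V(G)|/q\rfloor$, and so $|V_{0}|<q$.

R\"{o}dl \cite{Rod86} discovered that forbidding an induced subgraph forces an
uneven distribution of edges.

\begin{theorem}
\label{rodl}Given a graph $H$ and $\varepsilon>0$, there is $\delta>0$ such that
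every graph $G$ of large order $n$ with $k_{H}(G)=0$ has a set of at least
$\delta n$ vertices whose density is at most $\varepsilon$ or at least
$1-\varepsilon$.
\end{theorem}

Nikiforov \cite{Nik06} allowed a few copies of $H$ and obtained a partition of
the whole graph. The next statement combines his two main results, Theorems 3
and 5 of the arXiv version.

\begin{theorem}
\label{main}Given $\varepsilon>0$ and $r\geq2$, one can choose
$\xi=\xi(\varepsilon,r)>0$ and $L=L(\varepsilon,r)$ with the following property.

Let $H$ be a graph of order $r$, and let $G$ be a graph of sufficiently large
order $n$ with $k_{H}(G)<\xi n^{r}$. Then $G$ has an equitable partition
$V(G)=\cup_{i=0}^{q}V_{i}$ with $q<L$ in which each cluster satisfies
\[
e(V_{i})<\varepsilon\binom{|V_{i}|}{2}\quad\text{or}\quad
e(V_{i})>(1-\varepsilon)\binom{|V_{i}|}{2}.
\]
When $H=K_{r}$, the partition can be chosen so that each cluster satisfies the
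first inequality.
\end{theorem}

Both \cite{Rod86} and \cite{Nik06} rely on Szemer\'{e}di's regularity lemma.
Fox and Sudakov \cite{FoSu08} were the first to prove Theorem \ref{main} without
it. Buci\'{c}, Nguyen, Scott and Seymour \cite{BNSS24} improved their bounds by a
longer argument. Buci\'{c}, Fox and Pham \cite{BFP24} showed how to deduce
results of this type from the Erd\H{o}s--Hajnal theorem \cite{ErHa89} by
sampling and graph containers.

The shortest earlier proof that we know of is that of Fox and Sudakov, whose
core is presented concisely by Nguyen \cite[Section 2]{Ngu23}. It finds one
sparse or dense set in three stages. First, a vertex-by-vertex embedding lemma
gives two large sets with very few or very many edges between them. One cannot
choose which, and the sets shrink as the required accuracy grows. Second,
vertices of atypical degree are removed, so that the estimate survives the
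passage to subsets. Third, a recursion in two density parameters combines pairs
of the two kinds.

Our aim is a proof of Theorem \ref{main} that needs no embedding lemma, no
control of degrees, and no case distinction between sparse and dense pairs. We
impose the $\binom{r}{2}$ adjacency conditions of $H$ one at a time, leaving the
remaining pairs unconstrained. Suppose that every large set has many $r$-tuples
meeting the conditions imposed so far, but few tuples meet the next condition as
well. If that condition asks for an edge, one averaging gives two large subsets
of any large set with very few edges between them. Thus all the pairs obtained
are of the same kind. Moreover, their size does not depend on how sparse we want
them to be, so their edges can be made negligible at the outset. Repeated
splitting then gives a sparse set. Non-edges are handled by the same argument in
the complement, and the case $H=K_{r}$ needs no separate proof.

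Section \ref{Mproof} contains the entire proof. In Section \ref{Ext} we record
what else it gives, and estimate the constants, which are weaker than those of
\cite{FoSu08} and \cite{BNSS24}.

The individual steps have clear precedents. Comparing the counts of two graphs
that differ in one edge, and fixing all vertices but the ends of that edge, is
the device of \cite[Section 3]{BNSS24}; Nguyen, Scott and Seymour
\cite[Section 5]{NSS23} also add the edges of $H$ one at a time. Building a
sparse set from repeated sparse pairs goes back to Graham, R\"{o}dl and
Ruci\'{n}ski \cite{GRR00}, and is used in \cite{FoSu08} and
\cite[Section 8]{FoSu09}. Selecting clusters greedily and sharing out the
leftover vertices is done in \cite{Nik06} and \cite{FoSu08}. What we add is the
induction of Lemma \ref{count}, which runs over partially specified graphs and
does the splitting inside each step. No result from these papers is used below.

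\subsection{Notation}

Let $[r]=\{1,\dots,r\}$; a $t$-set is a set of size $t$. For vertex sets $A$ and
$B$, which may overlap, $e(A,B)$ is the number of pairs $(a,b)\in A\times B$ such
that $ab$ is an edge. This number is symmetric in $A$ and $B$, and does not
increase when we pass to subsets.

For an integer $t\geq2$, a graph is \emph{$(t,\varepsilon)$-dense} if every set
of at least $t$ vertices has density at least $\varepsilon$. Induced subgraphs
inherit this property.

Let $F$ be a graph on $[r]$, and suppose that each edge $ij$ of $F$ is assigned
a graph $G_{ij}$ on a common vertex set $V$. We call
$(x_{1},\dots,x_{r})\in V^{r}$ an \emph{$F$-tuple} if $x_{i}x_{j}\in E(G_{ij})$
for every $ij\in E(F)$. The non-edges of $F$ impose no condition, not even that
the entries be distinct.

\section{\label{Mproof}Proof of Theorem \ref{main}}

We need one lemma. Note that its constant does not depend on $t$.

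\begin{lemma}
\label{count}Given $0<\varepsilon<1$, $r\geq2$ and $m\geq0$, there is
$c=c(\varepsilon,r,m)\in(0,1]$ with the following property.

Let $F$ be a graph on $[r]$ with $m$ edges, and let the graphs $G_{ij}$,
$ij\in E(F)$, be $(t,\varepsilon)$-dense graphs on a common set $V$ of
$n\geq t/c$ vertices. Then there are at least $cn^{r}$ $F$-tuples.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ take $c=1$. Let $m\geq1$ and
$p=c(\varepsilon,r,m-1)$. Let $k=2^{h}$ be the least power of two with
$k\geq2/\varepsilon$, and put
\begin{equation}
\alpha=\left(\frac{p}{2}\right)^{h},\qquad
\eta=\frac{\varepsilon\alpha^{2}}{8k^{2}},\qquad
c=\frac{p}{2}\,\eta\,\alpha^{r}.\label{const}
\end{equation}
Since $n\geq t/c$, we have $\alpha n\geq t/p$ and $\alpha n\geq2kt$.

Relabel so that $12$ is an edge of $F$, and let $F'$ be $F$ with this edge
deleted. Below, $e(A,B)$ and densities refer to $G_{12}$. Suppose that there are
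fewer than $cn^{r}$ $F$-tuples. We shall find a sparse pair inside every large
set, and from such pairs build a set that is too sparse for $G_{12}$.

\medskip\emph{1 Finding a sparse pair}

We claim that every $U\subset V$ with $|U|\geq\alpha n$ has subsets $A$ and $B$
with
\begin{equation}
|A|,|B|\geq\frac{p}{2}|U|\qquad\text{and}\qquad e(A,B)\leq\eta n^{2}.\label{pair}
\end{equation}
Fix $y=(x_{3},\dots,x_{r})\in U^{r-2}$ (the empty tuple if $r=2$). No condition
on an $F'$-tuple involves both $x_{1}$ and $x_{2}$. Hence the pairs
$(x_{1},x_{2})\in U^{2}$ that complete $y$ to an $F'$-tuple form a product
$A_{y}\times B_{y}$, possibly empty. Exactly $e(A_{y},B_{y})$ of them complete $y$
to an $F$-tuple. As $|U|\geq t/p$, the induction hypothesis gives at least
$p|U|^{r}$ $F'$-tuples in $U^{r}$. Therefore
\[
\sum_{y\in U^{r-2}}\left(|A_{y}||B_{y}|-\frac{e(A_{y},B_{y})}{\eta}\right)
\geq p|U|^{r}-\frac{cn^{r}}{\eta}\geq\frac{p}{2}|U|^{r}.
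\]
Some term of this sum is at least $p|U|^{2}/2$, and its sets $A_{y},B_{y}\subset U$
satisfy (\ref{pair}).

\medskip\emph{2 Finding a sparse set}

Start with the list whose only entry is $V$. In each of $h$ rounds, replace every
entry $U$ by two sets $A,B$ satisfying (\ref{pair}). After $j$ rounds all entries
have size at least $(p/2)^{j}n\geq\alpha n$, so the claim always applies. We end
with sets $U_{1},\dots,U_{k}$ of size at least $\alpha n$. Any two of them lie in
the two sets of one of the chosen pairs, so $e(U_{i},U_{j})\leq\eta n^{2}$ for
$i\neq j$.

Let $s=\lfloor\alpha n/k\rfloor$, so that $s\geq\alpha n/(2k)\geq t$. Since
$|U_{i}|\geq ks$, we can pick disjoint $s$-sets $S_{i}\subset U_{i}$; let $S$ be
their union. Less than a fraction $1/k$ of the pairs in $S$ lie within a single
$S_{i}$, while
\[
e(S_{i},S_{j})\leq\eta n^{2}\leq\frac{\varepsilon}{2}s^{2}\qquad(i\neq j).
\]
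So $S$ has at least $t$ vertices and density less than
$1/k+\varepsilon/2\leq\varepsilon$. This is impossible, as $G_{12}$ is
$(t,\varepsilon)$-dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $\varepsilon<1$ and $V(H)=[r]$. For each edge $ij$ of $K_{r}$, let
$G_{ij}=G$ if $ij\in E(H)$, and $G_{ij}=\overline{G}$ otherwise. Then every
$K_{r}$-tuple lists the vertices of an induced copy of $H$. It is enough to find
an equitable partition into fewer than $L$ clusters, each of density less than
$\varepsilon$ in one of the graphs $G_{ij}$. This also covers the last assertion,
because for $H=K_{r}$ every $G_{ij}$ is $G$.

Put
\[
c=c\left(\frac{\varepsilon}{2},r,\binom{r}{2}\right),\qquad
\xi=\frac{c}{r!}\left(\frac{\varepsilon}{8}\right)^{r},\qquad
q=\left\lceil\frac{8}{\varepsilon c}\right\rceil,\qquad L=q+1.
\]
Let $n\geq9q/\varepsilon$ and $s=\lfloor n/q\rfloor$. Then $s\geq8/\varepsilon$,
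so there is an integer $t\geq2$ with
\[
(1-\varepsilon/4)s\leq t\leq(1-\varepsilon/8)s.
\]

Every set $U$ of at least $\varepsilon n/8$ vertices contains a $t$-set of density
less than $\varepsilon/2$ in some $G_{ij}$. For otherwise all the graphs
$G_{ij}[U]$ are $(t,\varepsilon/2)$-dense, since the density of a set is the mean
of the densities of its $t$-subsets. As $|U|\geq n/(qc)\geq t/c$, Lemma
\ref{count} then gives at least $c|U|^{r}\geq r!\,\xi n^{r}$ $K_{r}$-tuples,
contrary to $k_{H}(G)<\xi n^{r}$.

Since $n-qt\geq\varepsilon n/8$, we can select $q$ disjoint $t$-sets of this kind,
one after another. Enlarge them arbitrarily to disjoint $s$-sets
$V_{1},\dots,V_{q}$, and let $V_{0}$ consist of the remaining $n-qs<q$ vertices.
Each set gains at most $(s-t)(s-1)\leq\frac{\varepsilon}{2}\binom{s}{2}$ pairs, so
its density in the corresponding graph $G_{ij}$ is still less than $\varepsilon$.
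\end{proof}

\section{\label{Ext}Extensions of Theorem \ref{main}}

The same proof lets us prescribe the number of clusters and use any number of
colors. Fox and Sudakov \cite{FoSu08} point out that their method also handles
several colors.

\begin{theorem}
\label{colors}Let $0<\varepsilon<1$ and $r\geq2$, and take $\xi$ and $L$ from the
proof of Theorem \ref{main}. Let $q\geq L$ and $n\geq9q/\varepsilon$, and color the
edges of $K_{r}$ and of $K_{n}$ arbitrarily.

If fewer than $\xi n^{r}$ vertex sets of $K_{n}$ span a copy of the colored
$K_{r}$, then $K_{n}$ has an equitable partition with exactly $q$ clusters, in each
of which some color used on $K_{r}$ has density less than $\varepsilon$.
\end{theorem}

\begin{proof}
Let $G_{ij}$ consist of the edges of $K_{n}$ that have the color of the edge $ij$
of $K_{r}$. Every $K_{r}$-tuple then lists the vertices of a copy of the colored
$K_{r}$. The construction in the proof of Theorem \ref{main} used no other property
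of the graphs $G_{ij}$, and required of $q$ only that $q\geq8/(\varepsilon c)$ and
$n\geq9q/\varepsilon$. So it applies unchanged.
\end{proof}

Finally, we estimate the constants. In (\ref{const}) we have $4\leq k\leq1/\alpha$
and $\varepsilon\geq2/k$, whence $c\geq p\alpha^{r+7}$ and
$c/2\geq(p/2)^{h(r+8)}$. By induction,
\[
c(\varepsilon,r,m)\geq2^{-\left(h(r+8)\right)^{m}},\qquad
h=\left\lceil\log_{2}(2/\varepsilon)\right\rceil.
\]
Thus, for fixed $r$, both $\log(1/\xi)$ and $\log L$ in Theorem \ref{main} are
$O\big((\log(2/\varepsilon))^{r(r-1)/2}\big)$. This is far below the tower-type
bounds that come from the regularity lemma. It does not match \cite{FoSu08}, where
the exponent of the logarithm is $2$ for every $r$, or the improvement in
\cite{BNSS24}.

\end{document}
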